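\documentclass[12pt,a4paper,reqno]{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathbb M}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title{On Projection Theorems and Eigenvalue Conditions in Free Real Algebraic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The projection theorem of real algebraic geometry fails for the basic semialgebraic sets of the non-commutative (= free) theory. Drescher, Netzer and Thom raised the question whether a wider notion of free semialgebraic set, using for instance traces, determinants or eigenvalues, restores it. We show that it fails in every language of bounded arity, even if the operations are chosen separately for each matrix size. We then determine how far eigenvalue conditions reach in the convex case. If a semialgebraic matrix convex set with interior is determined, in any way at all, by the eigenvalues of finitely many Hermitian trace matrix polynomials, then its closure is a free spectrahedron. This extends the theorem of Helton and McCullough from positivity conditions to arbitrary spectral conditions. With non-Hermitian polynomials, the closure is cut out by a one-parameter family of linear matrix inequalities. As a consequence, an explicit projection of a free spectrahedron admits no eigenvalue test of either kind.
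\end{abstract}

\tableofcontents

\section{Introduction and Preliminaries}

By the {\it projection theorem} of Tarski and Seidenberg, auxiliary unknowns can always be removed from a system of real polynomial inequalities (see \cite{bcr}, which is our reference for semialgebraic geometry). In {\it free} real algebraic geometry the unknowns are Hermitian matrices, and one wants to remove them by a single formula that works for all sizes. Sometimes this is possible. In systems theory, the Kalman--Yakubovich--Popov lemma turns the solvability of a certain linear matrix inequality into an inequality with one frequency parameter, which can in turn be read off from the eigenvalues of a Hamiltonian matrix \cite{bbk}.

Polynomial inequalities alone do not suffice for such eliminations, as Helton and McCullough showed \cite{hm}. Drescher, Netzer and Thom \cite{dnt} pointed out that this may only mean that the class of free semialgebraic sets has been chosen too small, and they suggested adding traces, determinants and conditions on eigenvalues. They left two questions open. Is there a notion of free semialgebraic set that is stable under projections? And are at least the projections of solution sets of linear matrix inequalities semialgebraic in a generalized sense? We answer the first question for all languages of bounded arity, and the second for all conditions on eigenvalues. We begin with the notation.

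Let $\HH_s$ be the space of Hermitian $s\times s$ matrices. A {\it matrix polynomial} is a finite sum $p=\sum_\omega P_\omega\otimes\omega$, where $P_\omega\in\MM_d(\CC)$ and $\omega$ runs through words in $x_1,\dots,x_n$. Its adjoint is obtained by reversing the words and taking adjoints of the coefficients. For Hermitian $p$, the sets $W(p)$ and $O(p)$ consist of all $X\in\bigcup_s\HH_s^n$ with $p(X)\geqslant0$ and $p(X)>0$, respectively. A {\it free set} $K$ is a sequence of sets $K_s\subseteq\HH_s^n$ that are invariant under simultaneous unitary conjugation. Closures, boundaries and projections are formed on each level. We call $K$ {\it levelwise semialgebraic} if every $K_s$ is semialgebraic.

For tuples of matrices $S$ and $X$ we write
$$S\otimes X:=\sum_iS_i\otimes X_i\qquad\mbox{and}\qquad L_S(X):=I-S\otimes X.$$
If $A$ is a Hermitian tuple, $W(L_A)$ is a {\it free spectrahedron}. Projections of sets $W(p)$ with $p$ of degree one are {\it free spectrahedrops}. A tuple $S$ is {\it simple} if it is nonzero and has no nontrivial invariant subspace. By Burnside's theorem it then generates the full matrix algebra. Two simple tuples of the same size are similar if and only if the traces of all words in them agree, and finitely many words suffice \cite{pro}. For any $S$, the function $\det L_S$ is the product of the $\det L_T$ over the simple composition factors $T$ of $S$.

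A free set $K$ is {\it matrix convex} if it is closed under direct sums and under compressions $X\mapsto V^*XV$ by isometries. Assume that $0$ is an interior point of $K_1$, and let $K^\circ$ be the set of Hermitian tuples $A$, of any size, with $L_A\geqslant0$ on $K$. The separation theorem of Effros and Winkler \cite{ew} states that $\overline K=\bigcap_{A\in K^\circ}W(L_A)$. The set $K^\circ$ is closed under compressions, and $\|A_i\|\leq\gamma$ for all $A\in K^\circ$ and some constant $\gamma$. So the {\it gauge}
$$\mu(X):=\max_{A\in K^\circ}\lambda_{\max}(A\otimes X)$$
is attained and Lipschitz continuous, and we have $\overline K=\{\mu\leq1\}$ and $\partial K=\{\mu=1\}$. If $\mu(X)=1$ and $\mu(Y)\leq1-\delta$, then completing a square gives
\begin{equation}\label{gauge}
1\leq\mu\begin{pmatrix}X&h\\h^*&Y\end{pmatrix}\leq1+\frac{n^2\gamma^2}{\delta}\max_i\|h_i\|^2 .
\end{equation}

In Section 2 we prove with Theorem \ref{arity} that no language of bounded arity has a free projection theorem. We also show that allowing a bounded number of quantifier alternations does not help, and that a projection theorem can be forced by an artificial condition on pairs of block matrices. Section 3 contains our main result, Theorem \ref{main}. For matrix convex sets, Hermitian eigenvalue conditions define nothing but free spectrahedra. General eigenvalue conditions define nothing beyond inequalities with one parameter, as in the Kalman--Yakubovich--Popov lemma. Auxiliary lemmas are proved in the Appendix.

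\section{Languages, Quantifiers, and a Universal Set}

The known negative results are of two kinds. Examples in \cite{hm,put,dnt} exclude particular languages. Undecidability theorems in \cite{dnt,kt} exclude an algorithmic elimination into a decidable language. For each fixed matrix size, in contrast, quantifiers can be eliminated once the trace and the involution are available \cite{kt,in}. None of this rules out a projection theorem for all sizes in a sufficiently rich language. The following definition covers such languages, with no assumption of computability or uniformity.

\begin{defi}
A {\it free operation} of arity $k$ is a sequence of semialgebraic maps $f_s\colon\HH_s^k\to\HH_s$ that commute with unitary conjugation. Such maps send scalar tuples to scalars, and so induce functions $\bar f_s\colon\RR^k\to\RR$. The operation is {\it stable} if only finitely many different functions occur among the $\bar f_s$. Let $\mathcal C_r$ be the class of free sets $\{X\mid g(X)=0\}$, where $g$ is composed of finitely many free operations, each of which is stable or has arity at most $r$.
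\end{defi}

Scalar functions are regarded as multiples of the identity, and relations as their indicator functions. The class $\mathcal C_r$ is closed under Boolean combinations. Trace, determinant, rank, the $k$-th eigenvalue and the Moore--Penrose inverse are operations of arity one. Hermitian polynomials are stable. So is the indicator function of any levelwise semialgebraic free set that is closed under direct sums and summands, in particular of $W(p)$, of $O(p)$ and of every free spectrahedrop. For any finite language of invariant semialgebraic relations and equivariant semialgebraic functions, the sets defined without quantifiers lie in one class $\mathcal C_r$.

\begin{thm}\label{arity}
For every $r\geq1$ there is a Hermitian free polynomial $p$ such that the projection of $W(p)$ to the first $r+2$ variables does not belong to $\mathcal C_r$.
\end{thm}

The proof combines two ideas. Integer spectra can be enforced by polynomial relations, as in Putinar's example \cite{put}. And compositions of functions of few variables have few Taylor polynomials, which is the counting argument of Hilbert and Ostrowski for the analytic form of Hilbert's 13th problem \cite{hil,ost}.

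\begin{proof}
Put $n=r+1$. Besides $x_0,\dots,x_n$ we use Hermitian unknowns $Y_1,\dots,Y_n,R,U,V$, and unknowns $A_1,\dots,A_n$ which are split into real and imaginary parts. Consider the equations
\begin{gather}
Y_j=A_j^*A_j,\qquad Y_jA_j=A_j(Y_j-1),\label{int}\\
Y_jY_k=Y_kY_j,\qquad \Big(1+\sum_{j=1}^n x_jY_j\Big)R=1,\qquad R-x_0=\ii(UV-VU).\nonumber
\end{gather}
Write them as $e_1=\dots=e_N=0$ and set $p=-\sum_ke_k^*e_k$.

By \eqref{int}, $A_j$ maps the eigenspace of $Y_j$ for $\lambda\neq0$ injectively into the eigenspace for $\lambda-1$. So in size $s$ the joint spectrum of $Y_1,\dots,Y_n$ is a list $\mathbf y=(y^1,\dots,y^s)$ of points in $\{0,\dots,s-1\}^n$. Call the lists that occur {\it admissible}. A Hermitian matrix has the form $\ii(UV-VU)$ if and only if its trace vanishes. Hence the scalar points of the projection on level $s$ form the finite union of the graphs
$$x_0=\tfrac1s\,G_{\mathbf y}(x),\qquad G_{\mathbf y}(x):=\sum_{k=1}^s\frac1{1+\langle y^k,x\rangle},\qquad\mathbf y\mbox{ admissible}.$$

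Admissible lists can be concatenated. Tensor products of the weighted shifts $e_k\mapsto\sqrt k\,e_{k-1}$ show that every box $\prod_j\{0,\dots,k_j\}$ is admissible. So for any $m$, the Taylor polynomials of order $m$ of the $G_{\mathbf y}$ at $0$ form an additive semigroup. Its linear span contains the Taylor polynomial of $(1+\langle y,x\rangle)^{-1}$ for every $y\in\mathbb N_0^n$. The coefficient of $x^\alpha$ in that polynomial is a nonzero multiple of $y^\alpha$, so the span is all of $\RR[x]_{\leq m}$. Thus the semigroup is Zariski dense in $\RR[x]_{\leq m}$.

Now assume that the projection lies in $\mathcal C_r$. On scalars of level $s$, its indicator function is then computed by a straight-line program. The pattern and the length $\ell$ of the program do not depend on $s$. Each gate is either one of finitely many {\it fixed} semialgebraic functions, or an {\it unspecified} semialgebraic function of at most $r$ variables. Stratify the domain of each gate into Nash cells on which the gate is a Nash function. For the fixed gates this is done once and for all.

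Let $\Gamma$ be the graph of $\varphi=G_{\mathbf y}/s$, which we repeatedly replace by a smaller open piece. The output of the program is discontinuous along $\Gamma$. Take the first gate whose output is discontinuous along an open piece of $\Gamma$. We may assume that its input $\psi$ is continuous near $\Gamma$, and that $\psi$ maps $\Gamma$ and each of its two sides into a single cell. If $\Gamma$ is mapped into $C$, then one side is mapped into a cell $C'\neq C$. We have $C\subseteq\overline{C'}$, and so $C'\cap\overline C=\emptyset$. Therefore $u:=\operatorname{dist}(\psi,C)$ is continuous, zero on $\Gamma$, and positive on that side. After adding the distance functions of the cells of fixed gates to the fixed gates, $u$ is again computed by a program of length at most $\ell$, with one of finitely many patterns.

Near a generic point, the input of every gate stays in one cell. So the gate can be replaced by a Nash extension from that cell, again chosen once and for all for the fixed gates. By the chain rule, the Taylor polynomial of $u$ of order $m$ at such a point depends semialgebraically on the Taylor polynomials of the unspecified gates and on the inputs of the fixed gates. Where $\partial u/\partial x_0\neq0$, the level set of $u$ is the graph of a function of $x$, whose Taylor polynomial is determined by that of $u$ and by $x_0$. All these Taylor polynomials and their real multiples thus lie in a semialgebraic subset of $\RR[x]_{\leq m}$ of dimension at most
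$$\ell\binom{r+m}{r}+c.$$
This subset does not depend on $\mathbf y$, and $c$ does not depend on $m$. For large $m$ the bound is less than $\dim\RR[x]_{\leq m}=\binom{r+1+m}{r+1}$. So a nonzero polynomial $\Psi$ vanishes on the subset.

By Puiseux's theorem with parameters \cite{paw}, after shrinking $\Gamma$ we have
$$u(\varphi(x)\pm\delta^a,x)=\delta^b\,\tilde u(x,\delta)\qquad\mbox{for small }\delta\geq0,$$
with positive integers $a,b$ and a positive analytic function $\tilde u$. Hence the level sets $\{u=\varepsilon^b\}$ are regular for small $\varepsilon>0$. They are graphs of functions $\varphi_\varepsilon$ that are analytic in $(x,\varepsilon)$ up to $\varepsilon=0$, with $\varphi_0=\varphi$. By continuity, $\Psi$ vanishes on the Taylor polynomials of $G_{\mathbf y}=s\varphi$ at all points of an open set. Since $G_{\mathbf y}$ is rational, this also holds at $0$. As $\mathbf y$ was arbitrary, this contradicts Zariski density.
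\end{proof}

One could try instead to admit projections into the definition of a free semialgebraic set. Then complements become the problem. By a {\it formula} we mean an expression built from conditions $p\geqslant0$ and $p>0$ with Boolean connectives and quantifiers over Hermitian matrices. The next proof uses repeated squaring in the manner of Davenport and Heintz \cite{dh}.

\begin{prop}\label{alt}
For every $k$ there is a formula that is not equivalent, for all sizes at once, to a prenex formula with $k$ blocks of quantifiers. In particular, the projections of Boolean combinations of sets $W(p)$ and $O(p)$ are not closed under complements.
\end{prop}

\begin{proof}
Call a sequence of functions $g_s\colon\RR\to\RR$ definable if one formula defines their graphs on scalar matrices. Scalars, matrices of rank one and the scalar $s=\tr(I)$ are described by formulas \cite[Section 2]{dnt}. So we can express that a matrix $N$ satisfies \eqref{int} for some $A$, and that $N+P>0$ for some $P$ of rank one. Then $N$ has the simple eigenvalues $0,\dots,s-1$. A Hermitian $Y$ commuting with $N$ is a list of $s$ reals. Its entry number $c$ equals $a$ if and only if $(Y-a)^2+(N-c)^2$ is not positive definite. We can thus require each entry to be the image of the previous one under $g_s$. So if $g_s$ is definable, its $(s-1)$-fold iterate is definable as well. Starting from $x^2$, we see that $x\mapsto x^{2^{(s-1)^j}}$ is definable for every $j$.

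On level $s$, a formula with $k$ blocks is a real formula with $k$ blocks of $O(s^2)$ variables and polynomials of degree $O(s)$. By effective quantifier elimination \cite{bpr}, it is equivalent to a quantifier-free formula with polynomials of degree $2^{O(s^{2k}\log s)}$. Any such description of the graph of $x^M$ needs degree at least $M$, so $j=2k+1$ gives the first claim. If projections were closed under complements, one block would always suffice.
\end{proof}

A relation applied to block matrices of all sizes has unbounded arity, so Theorem \ref{arity} does not cover it. With this freedom a projection theorem can be forced, although only by coding formulas into the relation.

\begin{prop}\label{univ}
There is a levelwise semialgebraic free set $\mathcal U$ of pairs with the following property. The sets $\{X\mid(p(X),q(X))\in\mathcal U\}$, for Hermitian matrix polynomials $p,q$ of equal size, include all sets $W(p)$ and $O(p)$, and they are closed under Boolean combinations and projections.
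\end{prop}

\begin{proof}
Enumerate all formulas $\phi_1,\phi_2,\dots$ with coefficients in $\mathbb Q[\ii]$, now also allowing conditions $(p,q)\in\mathcal U$. Choose $d_1<d_2<\cdots$ such that $d_k$ exceeds the number of free variables of $\phi_k$ and the sizes of all matrix polynomials in $\phi_k$. Let $a_k=\operatorname{diag}(1,\dots,d_k)$. Let $b_k$ be the tridiagonal matrix of size $d_k$ with ones next to the diagonal, and with the free variables of $\phi_k$, followed by zeros, on the diagonal. The unitary equivalence class of $(a_k(X),b_k(X))$ determines $k$ and the class of $X$.

Let $\mathcal U_N$ consist of all pairs that are unitarily equivalent to some $(a_k(X),b_k(X))$, where $X$ has size $N/d_k$ and satisfies $\phi_k$. This condition refers only to levels of $\mathcal U$ below $N$, so it is a valid recursion. Each $\mathcal U_N$ is semialgebraic by the classical projection theorem. Now $\phi_k$ is equivalent to $(a_k,b_k)\in\mathcal U$. Arbitrary coefficients are obtained by substituting real scalars for additional free variables.
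\end{proof}

\section{Elimination by Eigenvalues}

The set $\mathcal U$ is a condition on two Hermitian block matrices. The natural candidates for a free language are instead conditions on the eigenvalues of single block matrices. In this section we find out which convex sets they can describe.

\begin{defi}
A {\it trace matrix polynomial} is a square matrix polynomial whose coefficients depend polynomially on symbols $\tr(\omega)$. The involution is extended by $\tr(\omega)^*=\tr(\omega^*)$. A free set $K$ is {\it spectral} if there are trace matrix polynomials $P_1,\dots,P_\ell$ such that, for each $s$, membership of $X$ in $K_s$ depends only on the characteristic polynomials of $P_1(X),\dots,P_\ell(X)$. It is {\it Hermitian spectral} if the $P_j$ can be chosen Hermitian.
\end{defi}

\begin{thm}\label{main}
Let $K$ be matrix convex and levelwise semialgebraic, with $0$ in the interior of $K_1$.
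\begin{itemize}
\item[(i)] If $K$ is Hermitian spectral, then $\overline K$ is a free spectrahedron.
\item[(ii)] If $K$ is spectral, then there are $D\in\mathbb N$ and a semialgebraic set $\mathcal A\subseteq\HH_D^n$ of dimension at most one with $\overline K=\bigcap_{A\in\mathcal A}W(L_A)$.
\end{itemize}
\end{thm}

Some comments are in order. The dependence on the eigenvalues is arbitrary and may change with $s$, so the hypothesis gives no bound on the degree of the boundary. All Boolean combinations of inequalities between Hermitian trace matrix polynomials are Hermitian spectral. This remains true if conditions on their determinants, ranks or signatures are added. Free spectrahedra are clearly Hermitian spectral, so for closed $K$ statement (i) is an equivalence.

The closest earlier result is the theorem of Helton and McCullough \cite{hm} (see also \cite{kri}). It says that the component of $0$ in the invertibility set of a Hermitian matrix polynomial $p$ is given by a linear matrix inequality, provided it is bounded and convex. Our proof uses only the inequality \eqref{thin} below, which holds whenever $\det p$ vanishes on $\partial K$ and $p(0)$ is invertible. So it covers this situation too.

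The two cases of Theorem \ref{main} are really different. The pairs $(X_1,X_2)$ with $(t^2+1)I+tX_1+X_2>0$ for all $t\in\RR$ are those for which
$$\begin{pmatrix}0&I\\-I-X_2&-X_1\end{pmatrix}$$
has no real eigenvalue. So they form a spectral set. After homogenization its closure is the largest operator system over a circular cone, which is not a free spectrahedron \cite{fnt}.

Every free spectrahedrop is matrix convex and levelwise semialgebraic. So Theorem \ref{main} answers the second question from the introduction for eigenvalue conditions. Here is an explicit case.

\begin{cor}\label{drop}
Consider the free spectrahedrops
$$K^{(n)}:=\Big\{X\ \Big|\ \exists\,Y_1,\dots,Y_n\colon\ -Y_i\leqslant X_i\leqslant Y_i,\ \ \sum_iY_i\leqslant I\Big\}.$$
Then $K^{(2)}$ is not Hermitian spectral, and $K^{(3)}$ is not spectral. The same holds for the sets defined with strict inequalities.
\end{cor}

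\begin{proof}
The set $K^{(n)}$ is closed, and it is the closure of its strict version. Suppose $K^{(n)}=\bigcap_{A\in\mathcal A}W(L_A)$, where $\mathcal A\subseteq\HH_D^n$ may be taken closed. Looking at the first level gives $\|A_i\|\leq1$. Let $U$ be a simple $n$-tuple of Hermitian unitaries, and put $X=U^t/n\in K^{(n)}$. We identify tensors with matrices, so that $(A\otimes X)v=\sum_iA_ivX_i^t$. The inequalities $U_i\otimes X_i'\leqslant I\otimes Y_i$, valid whenever $\pm X_i'\leqslant Y_i$, show that $L_U\geqslant0$ on $K^{(n)}$. Moreover $L_U(X)$ annihilates the identity matrix. So $X$ is a boundary point.

By compactness there are $A\in\mathcal A$ and $v\neq0$ with $v=\frac1n\sum_iA_ivU_i$. Each term $A_ivU_i$ has Hilbert--Schmidt norm at most that of $v$, so $A_iv=vU_i$ for all $i$. Thus $U$ is a composition factor of $A$. For $n=2$, pairs of reflections in the plane give infinitely many non-similar $U$, so $\mathcal A$ cannot be a single point. For $n=3$ there are such $U$ of size larger than $D$, since every symmetric group is generated by three involutions. Now apply Theorem \ref{main}.
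\end{proof}

We turn to the proof of Theorem \ref{main}. By Lemma \ref{reduce} from the Appendix there is an ordinary matrix polynomial $p$, Hermitian in case (i), such that the characteristic polynomial $\chi_X$ of $p(X)$ satisfies
\begin{equation}\label{thin}
\dim\chi(\partial K_s)<\Delta(s):=\dim\chi(\HH_s^n)\qquad\mbox{for all }s.
\end{equation}
From now on we use only \eqref{thin}, and we replace $K$ by its closure. We also replace $p$ by $p\oplus p^*$, which makes $\chi_X$ real. This preserves \eqref{thin}, because $\chi\mapsto\chi\overline\chi$ is finite-to-one on monic polynomials.

Let $E_0$ be the spectrum of $p(0)$. Let $C$ be the countable set consisting of $E_0$ and of all numbers that are eigenvalues of $p(X)$ throughout a nonempty open subset of some $\partial K_s$. For $c\in E_0$ let $q_c$ be as in Lemma \ref{const}, and for all other $c$ let $q_c=p-c$.

{\it We may assume that $q_c(0)$ is invertible for all $c\in C$.} To see this, choose a level $s_0$ on which each $q_c$ with $c\in E_0$ is invertible somewhere. Expand in a basis of $\HH_{s_0}$, so that $K_{s_0m}$ becomes level $m$ of a matrix convex set in $ns_0^2$ variables. This preserves \eqref{thin}, and every $q_c$ is now invertible at some scalar point. Then move the origin to an interior scalar point that avoids the countably many hypersurfaces $\det q_c=0$. The conclusions of the theorem pass back to the original set. Indeed, that set is the linear section $X\mapsto I_{s_0}\otimes X$ of the new one, and the restricted pencils are positive definite at $0$, so they can be made monic again. We keep the name $E_0$ for the original finite set.

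Lemma \ref{lin} provides tuples $B(t)$ with
\begin{equation}\label{fac}
\det(p(X)-t)=\det(p(0)-t)^s\cdot\det L_{B(t)}(X)
\end{equation}
on level $s$. It also provides a finite set $E\subseteq\CC$, outside of which the simple composition factors of $B(t)$ are given by local holomorphic {\it branches} $S(t)$. Since $p$ has the form $p_0\oplus p_0^*$, we can take $B(t)=B_0(t)\oplus B_0(\bar t)^*$, so that $S(\bar t)^*$ is a branch whenever $S(t)$ is. We linearize the finitely many $q_c$ with $c\in E_0$ by the same lemma, evaluated at $t=0$. Let $\mathcal S$ be the set of all tuples similar to a simple composition factor of one of these linearizations or of some $B(t)$. Its members have bounded size. The traces of words map $\mathcal S$ to a constructible set of dimension at most one.

We call $X\in\partial K$ a {\it contact point} if $L_A(X)$ is singular for some $A\in\mathcal S\cap K^\circ$. The next result is the core of the proof. The idea is to couple a boundary point weakly to an interior point with almost the same eigenvalues. This resonance moves the eigenvalues much more than it moves the boundary, and so creates more freedom in the spectrum than \eqref{thin} allows.

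\begin{prop}\label{contact}
For all large $s$, the contact points are dense in $\partial K_s$.
\end{prop}

\begin{proof}
Let $s$ be large enough for Lemma \ref{generic}. Suppose that a nonempty open subset $\Pi$ of $\partial K_s$ contains no contact point.

{\it Step 1: Choice of a point.} We shrink $\Pi$ several times. First we may assume that it is a connected analytic hypersurface, on which the distinct eigenvalues of $p$ are analytic functions. We may also assume that it avoids the set $\mathcal B_s$ from Lemma \ref{generic}, whose Hermitian points have real codimension at least two. Lemmas \ref{generic} and \ref{support} then give the following.
\begin{itemize}
\item[$(*)$] Let $X\in\Pi$, and let $S,S'\in\mathcal S$ be such that $L_S(X)$ and $L_{S'}(X)$ are singular. Then $d_X\det L_S\neq0$, and no nonzero functional in the complex span of $d_X\det L_S$ and $d_X\det L_{S'}$ vanishes on the tangent space of $\Pi$.
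\end{itemize}
In particular, no $\det L_S$ with $S\in\mathcal S$ vanishes identically on $\Pi$. If an eigenvalue $c$ is constant on $\Pi$, then $c\in C$, and $\det q_c$ is a nonzero constant times a product of such determinants. So $c\in E_0$, and we may assume that $q_c$ is invertible on $\Pi$.

We may further assume that each nonconstant eigenvalue $\lambda$ has nowhere vanishing differential on $\Pi$, and that it stays in a disc outside $E$ on which the branches are defined. For a pair $a=(\lambda,S)$ of such an eigenvalue and a branch, put
$$f_a(t,Z):=\det L_{S(t)}(Z).$$
Call $a$ {\it active} if $f_a(\lambda(X),X)=0$ for all $X\in\Pi$. We may assume that for the other pairs this expression has no zero on $\Pi$. For active $a$, differentiating along $\Pi$ and using $(*)$ shows that $\partial_tf_a(\lambda(X),X)\neq0$. Put $T^a:=S(\lambda(X))$, and write $a\sim b$ if $T^a$ and $T^b$ are similar. Similarity is an analytic condition, so we may assume that $\sim$ does not depend on $X\in\Pi$. Let $\nu$ be the number of equivalence classes.

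Now fix $X\in\Pi$. For active $a$, the equation $f_a(t,Z)=0$ defines a holomorphic function $t=\lambda_a(Z)$ near $X$. Its differential $d\lambda_a$ at $X$ is a nonzero multiple of $d_X\det L_{T^a}$.

{\it Step 2: An upper bound for $\Delta$.} Let $a\sim b$, with branches $S$ and $S'$. Choose an analytic arc in $\Pi$ through $X$ along which $\lambda_a$ and $\lambda_b$ have nonzero derivative. Along this arc, the traces of words in $S(\lambda_a)$ and in $S'(\lambda_b)$ agree. By analytic continuation there is a local biholomorphism $g$ such that $S'(g(t))$ is similar to $S(t)$. Hence, on all levels,
\begin{equation}\label{same}
f_b(g(t),Z)=f_a(t,Z).
\end{equation}

Let $Z$ be a complex tuple near the $M$-fold direct sum of $X$. The constant eigenvalues keep their multiplicities, by Lemma \ref{const}. By \eqref{fac}, the other eigenvalues of $p(Z)$ are the $M$ zeros of $f_a(\cdot,Z)$ near $\lambda_a(X)$, for all active $a$. By \eqref{same}, one pair from each class determines them all. So locally $\chi$ factors holomorphically through $\CC^{M\nu}$. The real polynomial map $\chi$ has the same generic rank as its complexification, and therefore
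\begin{equation}\label{upper}
\Delta(Ms)\leq M\nu\qquad\mbox{for all }M.
\end{equation}
In particular $\nu\geq1$, by \eqref{thin}.

{\it Step 3: Coupling.} Let $a=(\lambda,S)$ be active. Let the column $v_a$ and the row $w_a$ span the right and left kernels of $L_{T^a}(X)$. Since the zero of $f_a$ is simple, we can normalize them by $w_a\,\partial_tL_{S(t)}(X)\,v_a=1$ at $t=\lambda_a(X)$. Then $d\lambda_a(H)=w_a(T^a\otimes H)v_a$.

Let $Y$ be a tuple of any size for which $L_{T^a}(Y)$ is invertible. For
$$Z=\begin{pmatrix}X'&h\\h^*&Y'\end{pmatrix}$$
near $X\oplus Y$, the function $f_a(\cdot,Z)$ has a unique zero $\Lambda_a(Z)$ near $\lambda_a(X)$. It is an eigenvalue of $p(Z)$. It is analytic in $Z$ and even in $h$, and it equals $\lambda_a(X')$ for $h=0$. Taking a Schur complement gives
\begin{equation}\label{second}
\Lambda_a(Z)=\lambda_a(X')+Q_a(Y,h)+o(\|h\|^2)\qquad\mbox{as }Z\to X\oplus Y,
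\end{equation}
locally uniformly in $Y$, where
$$Q_a(Y,h):=w_a(T^a\otimes h)\,L_{T^a}(Y)^{-1}\,(T^a\otimes h^*)v_a.$$

Fix $H\in\HH_s^n$ with $d\lambda_a(H)\neq0$ for all active $a$. For $Y$ near $X$, the function $t\mapsto L_{S(t)}(Y)^{-1}$ has a simple pole at $\lambda_a(Y)$. For $Y=X$ its residue is $v_aw_a$. Hence
\begin{equation}\label{pole}
Q_a(Y,H)=\frac{\alpha_a(Y)}{\lambda_a(X)-\lambda_a(Y)}+O(1)
\end{equation}
near $X$, where $\alpha_a$ is continuous and $\alpha_a(X)=d\lambda_a(H)^2\neq0$.

{\it Step 4: Resonance.} With $a=(\lambda,S(t))$, the pair $a^*=(\bar\lambda,S(\bar t)^*)$ is active too, and $\lambda_{a^*}=\overline{\lambda_a}$ on Hermitian tuples. Choose representatives $1,\dots,\nu$ of the classes, such that for each representative $a$ either $a^*\sim a$ or $a^*$ is also a representative.

Consider $\lambda_a$ as a real map from $\HH_s^n$ to $\CC$. If $a^*\sim a$, it has constant rank one near $X$, by \eqref{same}. Otherwise it has rank two, by Lemma \ref{generic}. In both cases the level set $\{\lambda_a=\lambda_a(X)\}$ is a manifold near $X$, whose complexified conormal space is spanned by $d\lambda_a$ and $d\lambda_{a^*}$. By $(*)$ this manifold is transversal to $\Pi$. If $b$ is equivalent to neither $a$ nor $a^*$, then $\lambda_b$ is not constant on it, again by Lemma \ref{generic}. So there are {\it interior} points $Y^a$ of $K_s$, as close to $X$ as we wish, with
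$$\lambda_a(Y^a)=\lambda_a(X)\qquad\mbox{and}\qquad\lambda_b(Y^a)\neq\lambda_b(X)\quad\mbox{for all such }b.$$

Fix these points, and let $\eta>0$ be small. If $a^*\sim a$, put $Y_a=Y^a+\eta H'$, where the derivative of $\lambda_a$ at $Y^a$ in the Hermitian direction $H'$ is nonzero. For a pair of representatives $a,a^*$, put $Y_a=Y^a+\eta H'$ and $Y_{a^*}=Y^a+\eta H''$, where these derivatives are $1$ and $\ii$, respectively. Consider the $\nu\times\nu$ matrix
$$Q:=\big(Q_a(Y_b,H)\big)_{a,b}.$$
By \eqref{pole}, $\eta Q$ converges to a block diagonal matrix as $\eta\to0$. Its blocks are nonzero scalars in the first case, and
$$-\begin{pmatrix}\alpha_a(Y^a)&-\ii\,\alpha_a(Y^a)\\ \alpha_{a^*}(Y^a)&\ii\,\alpha_{a^*}(Y^a)\end{pmatrix}$$
in the second. The limit is invertible, so $\|Q^{-1}\|\to0$. On the other hand $\mu(Y_b)\leq1-2\delta$ for some $\delta>0$ that does not depend on $\eta$.

{\it Step 5: A lower bound for $\Delta$.} We use maximum norms on $\CC^\nu$ and $\RR^k$. Let $m\geq\nu s$. For $\tau\in[0,1]^\nu$ put
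$$Y_0=Y_1\oplus\dots\oplus Y_\nu\oplus0\in\HH_m^n,\qquad h(\tau)=(\sqrt{\tau_1}H,\dots,\sqrt{\tau_\nu}H,0).$$
Then $\big(Q_a(Y_0,h(\tau))\big)_a=Q\tau$. For $Y$ near $Y_0$ and small $\varepsilon>0$ let
$$Z=\begin{pmatrix}X&\varepsilon h(\tau)\\ \varepsilon h(\tau)^*&Y\end{pmatrix},\qquad\widehat Z=Z/\mu(Z)\in\partial K_{s+m}.$$
By \eqref{gauge} we have $|\lambda_a(X/\mu(Z))-\lambda_a(X)|\leq c_1\varepsilon^2$, where $c_1$ does not depend on $\eta$. Fix $\eta$ so small that $c_1\|Q^{-1}\|\leq1/10$. Then fix a compact neighborhood $\mathcal N$ of $Y_0$ on which $\mu\leq1-\delta$, all $L_{T^a}$ are invertible, and $Q^{-1}\big(Q_a(Y,h(\tau))\big)_a$ is within $1/10$ of $\tau$. By \eqref{second}, for small $\varepsilon$ the vector
$$\Theta_1:=\operatorname{Re}\ \varepsilon^{-2}Q^{-1}\big(\Lambda_a(\widehat Z)-\lambda_a(X)\big)_a$$
is within $1/4$ of $\tau$, uniformly for $Y\in\mathcal N$.

At some interior point of $\mathcal N$, the differential of $Y\mapsto\chi_{X\oplus Y}=\chi_X\chi_Y$ has rank $\Delta(m)$. So there are a continuous map $y\mapsto Y(y)$ from $[0,1]^{\Delta(m)}$ to $\mathcal N$ and an affine map $\pi$ with $\pi(\chi_{X\oplus Y(y)})=y$. For $Y=Y(y)$ and small $\varepsilon$, the vector $\Theta_2:=\pi(\chi_{\widehat Z})$ is within $1/4$ of $y$.

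Thus $(\tau,y)\mapsto(\Theta_1,\Theta_2)$ is a continuous map on $[0,1]^{\nu+\Delta(m)}$ that moves no point by more than $1/4$. By Brouwer's fixed point theorem, its image contains a cube. This image lies in a real affine image of the semialgebraic set
$$\{(\chi,z_1,\dots,z_\nu)\mid\chi\in\chi(\partial K_{s+m}),\ \chi(z_1)=\dots=\chi(z_\nu)=0\},$$
which has the same dimension as $\chi(\partial K_{s+m})$. Together with \eqref{thin} we obtain
$$\Delta(s+m)\geq\dim\chi(\partial K_{s+m})+1\geq\Delta(m)+\nu+1$$
for all $m\geq\nu s$. So $\Delta(Ms)\geq(M-\nu)(\nu+1)$, which contradicts \eqref{upper} for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal F$ be the set of all $A\in\mathcal S\cap K^\circ$ for which $L_A$ is singular somewhere on $K$. For $A$ of size $D$, both positivity and singularity on $K$ can be tested on $K_D$, by compressing $X$ to the support of a vector. So $\mathcal F$ is semialgebraic.

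The Lipschitz function $X\mapsto\sup_{A\in\mathcal F}\lambda_{\max}(A\otimes X)$ equals $1$ at contact points. By Proposition \ref{contact} it equals $1$ on all of $\partial K_s$ for large $s$. By homogeneity, and by adding zero summands on the small levels, we get
$$K=\bigcap_{A\in\mathcal F}W(L_A).$$
Note that $W(L_A)$ depends only on the similarity class of $A$.

The traces of words map $\mathcal F$ into a complex algebraic set of dimension at most one. They also map it into the totally real subspace given by $z_{\omega^*}=\overline{z_\omega}$. So the image has real dimension at most one. We choose a semialgebraic set of representatives for the similarity classes and pad them with zeros to a common size. This proves (ii).

For (i), let $p$ be Hermitian, and let $J$ be the set of $t\notin E$ such that $B(t)$ has a composition factor similar to a member of $\mathcal F$. By \eqref{fac}, each $t\in J$ is an eigenvalue of some $p(X)$ with $X\in K$, and so is real. It suffices to show that the semialgebraic set $J$ is finite. Then $\mathcal F$ has finitely many similarity classes, and we can take their direct sum.

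If $J$ is infinite, there are an open interval $J'$ and a branch $S$ such that $S(t)$ is similar to a member of $\mathcal F$ for all $t\in J'$. Take $t_0\in J'$ and $X\in K$ with $\det L_{S(t_0)}(X)=0$. This zero in $t$ is isolated, by \eqref{fac}. By Hurwitz's theorem, for $\theta<1$ close to $1$ there is a $t$ near $t_0$ with $\det L_{S(t)}(\theta X)=0$. This $t$ is an eigenvalue of $p(\theta X)$, so it is real and lies in $J'$. But $L_A(\theta X)\geqslant(1-\theta)I$ for all $A\in\mathcal F$, a contradiction.
\end{proof}

\begin{rem}
Theorem \ref{main} does not treat formulas in which inverses or functional calculus are applied before eigenvalues are taken. Theorem \ref{arity} does cover such operations, but its counterexamples are not convex. We do not know whether one finite language, without block matrices, can define all free spectrahedrops.
\end{rem}

\section{Appendix}

\begin{lem}\label{reduce}
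If $K$ is as in Theorem \ref{main} and spectral, then \eqref{thin} holds for some matrix polynomial $p$. If $K$ is Hermitian spectral, $p$ can be chosen Hermitian.
\end{lem}

\begin{proof}
Let $\theta(X)$ be the vector of the traces $\tr\omega(X)$, for all words $\omega$ up to a length that covers the symbols in $P_1,\dots,P_\ell$. We include the empty word, whose trace is the size. Let $V$ be the real span of all $\theta(X)$, and let $V_s\subseteq V$ be the hyperplane on which the size is $s$. Add the polynomials $\omega+\omega^*$ and $\ii(\omega-\omega^*)$ to the list of the $P_j$. For $\theta\in V$, substituting $\theta$ for the trace symbols gives matrix polynomials $P_j^\theta$, which are Hermitian if the $P_j$ are. Let $\Phi^\theta(X)$ be the list of the characteristic polynomials of the $P_j^\theta(X)$. It determines $\theta(X)$.

The differentials of $X\mapsto\theta(X)$ at interior points of $K$ span $V_0$. Indeed, a linear functional that vanishes on all their images is constant on each level, and so is a multiple of the size. Taking a direct sum of finitely many such points, we find $N$ such that $\theta(K_N)$ contains a ball in $V_N$. Then $\theta(K_{MN})$ contains the $M$-fold dilation of this ball.

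Fix $s$. Decompose $\partial K_s$ into finitely many Nash cells, and let $\Omega\subseteq\HH_s^n$ be an open ball that meets all of them. The set
$$V':=\{\theta\in V\mid\theta-\theta(X)\in\theta(K)\mbox{ for all }X\in\Omega\}$$
has interior in $V_{s+MN}$ for all large $M$. So it is Zariski dense in $V$.

Let $\theta\in V'$ and $X,X'\in\Omega$ with $\Phi^\theta(X)=\Phi^\theta(X')$. Choose $Y\in K$ with $\theta(X\oplus Y)=\theta(X'\oplus Y)=\theta$. Then $P_j(X\oplus Y)$ and $P_j(X'\oplus Y)$ have the same characteristic polynomial for every $j$. Hence $X\in K$ if and only if $X'\in K$. So the semialgebraic sets $F_1=\Phi^\theta(\Omega\cap K_s)$ and $F_2=\Phi^\theta(\Omega\setminus K_s)$ are disjoint. The image of $\Omega\cap\partial K_s$ lies in both closures, and therefore in $(\overline{F_1}\setminus F_1)\cup(\overline{F_2}\setminus F_2)$. This set has smaller dimension than $F_1\cup F_2$. The image of a Nash cell has the same dimension as the image of any nonempty open subset of it. Thus
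$$\dim\Phi^\theta(\partial K_s)<\dim\Phi^\theta(\HH_s^n).$$

Both sides are maximal ranks of differentials that depend polynomially on $\theta$. So they are constant outside a proper algebraic subset of $V$. Since $V'$ is Zariski dense, the inequality holds outside that subset. Choose $\theta$ outside these countably many subsets, for all $s$, and put $p=\bigoplus_jP_j^\theta$. Multiplication of monic polynomials is finite-to-one, so \eqref{thin} follows.
\end{proof}

For the next lemma recall the following fact \cite{cohn,fr}. If a matrix polynomial $q$ has rank $\rho$ over the free skew field, then $\rk q(X)\leq\rho s$ for all complex tuples $X$ of size $s$, with equality for some $X$.

\begin{lem}\label{const}
Let $p$ be a matrix polynomial of size $d$, and let $c\in\CC$. There are an integer $\kappa$ and a square matrix polynomial $q_c$, invertible at some matrix tuple, with the following property. Whenever $X$ has size $s$ and $q_c(X)$ is invertible, $c$ has algebraic multiplicity exactly $\kappa s$ as an eigenvalue of $p(X)$.
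\end{lem}

\begin{proof}
Choose $k$ such that $(p-c)^k$ and $(p-c)^{k+1}$ have the same rank $\rho$ over the free skew field. Let $q_c$ be a $\rho\times\rho$ submatrix of $(p-c)^{k+1}$ of rank $\rho$, with $q_c=1$ if $\rho=0$. If $q_c(X)$ is invertible, then
$$\rho s\leq\rk(p(X)-c)^{k+1}\leq\rk(p(X)-c)^k\leq\rho s.$$
So the ranks of the powers have stabilized, and $\kappa=d-\rho$ works.
\end{proof}

\begin{lem}\label{lin}
For every square matrix polynomial $p$ there is a tuple $B(t)$ of matrices over $\CC(t)$, with poles only in the spectrum of $p(0)$, that satisfies \eqref{fac}. Outside a finite set $E$ containing this spectrum, the simple composition factors of $B(t)$ are locally given by holomorphic algebraic functions of $t$.
\end{lem}

\begin{proof}
We use Higman's linearization \cite{cohn}. The identity
$$\det(a+bc)=\det\begin{pmatrix}a&b\\-c&I\end{pmatrix}$$
for block matrices splits off products one at a time. It leads to a pencil $A_0-tJ+\sum_iA_i\otimes x_i$ with the same determinant as $p-t$ on all levels. Put $B_i(t)=-(A_0-tJ)^{-1}A_i$.

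Now choose a composition series of $B(t)$ over the algebraic closure of $\CC(t)$. The entries of the base change and of its inverse are algebraic functions, which have holomorphic branches outside a finite set. Each nonzero factor generates a full matrix algebra, and this remains true after specializing $t$ outside a further finite set.
\end{proof}

In the last two lemmas we identify $\CC^D\otimes\CC^s$ with the space of $D\times s$ matrices. Right and left kernel vectors of $L_S(X)$ are then matrices $v$ and $w$ with
$$v=\sum_iS_ivX_i^t,\qquad w=\sum_iX_i^twS_i.$$
If the kernel is one-dimensional, the adjugate formula shows that $d_X\det L_S$ is a nonzero multiple of
\begin{equation}\label{grad}
H\mapsto\sum_i\tr(wS_ivH_i^t).
\end{equation}
The first lemma is related to the results of Helton, Klep and Vol\v ci\v c \cite{hkv} on the singularity locus of a single pencil. We need a version that is uniform over the family $\mathcal S$ from Section 3.

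\begin{lem}\label{generic}
For all large $s$ there is a constructible set $\mathcal B_s\subseteq\MM_s(\CC)^n$ of codimension at least two, such that the following holds for $X\notin\mathcal B_s$. Let $S^1,\dots,S^k\in\mathcal S$, with $k\leq3$, be pairwise non-similar, and let all $L_{S^j}(X)$ be singular. Then their kernels are one-dimensional. If $v_j,w_j$ are nonzero right and left kernel vectors, then
$$v=\begin{pmatrix}v_1\\ \vdots\\ v_k\end{pmatrix}\qquad\mbox{and}\qquad w=\begin{pmatrix}w_1&\cdots&w_k\end{pmatrix}$$
have full row rank and full column rank, respectively. The functionals $d_X\det L_{S^j}$ are linearly independent.
\end{lem}

\begin{proof}
Let $D$ bound the sizes in $\mathcal S$. Consider any tuple $S$ of size at most $3D$, and a kernel vector $v$ of $L_S(X)$ whose column space $U$ is not invariant under $S$. Put $u=\dim U$ and $U^+=\sum_iS_iU$. The kernel equation gives $U\subseteq U^+$, so $\dim U^+\geq u+1$. For fixed $S$ and $v$, the linear map $X\mapsto\sum_iS_ivX_i^t$ has image $U^+\otimes\CC^s$. So the equation imposes at least $(u+1)s$ independent conditions on $X$. The pairs $(S,v)$ depend on at most $us+9(n+1)D^2$ parameters. Hence the set of all such $X$ has codimension at least $s-9(n+1)D^2$. We put these $X$ and their transposes into $\mathcal B_s$. For the remaining $X$, the column space of every right kernel vector is invariant, and so is the row space of every left kernel vector.

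Let $S\in\mathcal S$ have size $D'$, and suppose that $L_S(X)$ has two independent kernel vectors for such an $X$. Stacking them gives a kernel vector for $S\oplus S$. The nontrivial invariant subspaces of $S\oplus S$ have the form $\{(\alpha\xi,\beta\xi)\mid\xi\in\CC^{D'}\}$, so the stacked matrix has full row rank. Such matrices depend on $2D's$ parameters, and each imposes $2D's$ conditions on $X$. Every $X$ in question arises from a family of dimension at least four, by the action of $\mathrm{GL}_2$. So these $X$ have codimension at least four for fixed $S$, and at least three when $S$ varies in $\mathcal S$. We add them to $\mathcal B_s$.

Finally, an invariant subspace of $S^1\oplus\dots\oplus S^k$ is the sum of some of the summands. Since all $v_j$ and $w_j$ are nonzero, $v$ and $w$ have full rank. By \eqref{grad}, a linear relation among the differentials reads $w\big(\bigoplus_j\theta_jS^j_i\big)v=0$ for all $i$. This forces all $\theta_j$ to vanish.
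\end{proof}

The use of the Effros--Winkler theorem at a boundary point in the following lemma goes back to \cite{hm}.

\begin{lem}\label{support}
Let $X\in\partial K_s\setminus\mathcal B_s$ have a unique supporting hyperplane, and let $S^1,\dots,S^k$ be as in Lemma \ref{generic}. If the normal functional of the hyperplane lies in the complex span of the $d_X\det L_{S^j}$, then $X$ is a contact point.
\end{lem}

\begin{proof}
We may assume that all $S^j$ occur with nonzero coefficient. Put $S=\bigoplus_jS^j$. Since $\mu(X)=1$, there are $A\in K^\circ$ and $u\neq0$ with $u=\sum_iA_iuX_i^t$. The affine function $Y\mapsto\langle L_A(Y)u,u\rangle$ is nonnegative on $K_s$, positive at $0$ and zero at $X$. So it defines the supporting hyperplane. By \eqref{grad}, after rescaling the $w_j$ we have $wS_iv=u^*A_iu$ for all $i$. Multiplying by $X_i^t$ and summing gives $wv=u^*u$. Hence, for $Y\in K$ of any size,
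$$(w\otimes I)L_S(Y)(v\otimes I)=(u^*\otimes I)L_A(Y)(u\otimes I)\geqslant0.$$

The matrix $wv$ is Hermitian, and $v,w$ have full rank. So $w$ and $v^*$ have the same range, and $w=v^*\Gamma$ with $\Gamma$ invertible. Since $v$ is surjective, all $\Gamma S_i$ are Hermitian and $(\Gamma\otimes I)L_S(Y)\geqslant0$ on $K$. Taking $Y=0$ gives $\Gamma>0$. Therefore $\Gamma^{1/2}S\Gamma^{-1/2}$ belongs to $K^\circ$. Its restriction to the invariant subspace corresponding to $S^1$ lies in $\mathcal S\cap K^\circ$, and its pencil is singular at $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bpr} S.~Basu, R.~Pollack and M.-F.~Roy, {\it On the combinatorial and algebraic complexity of quantifier elimination}, J. ACM {\bf 43} (1996), 1002--1045.

\bibitem{bcr} J.~Bochnak, M.~Coste and M.-F.~Roy, {\it Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{bbk} S.~Boyd, V.~Balakrishnan and P.~Kabamba, {\it A bisection method for computing the $H_\infty$ norm of a transfer matrix and related problems}, Math. Control Signals Systems {\bf 2} (1989), 207--219.

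\bibitem{cohn} P.~M.~Cohn, {\it Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{dh} J.~H.~Davenport and J.~Heintz, {\it Real quantifier elimination is doubly exponential}, J. Symbolic Comput. {\bf 5} (1988), 29--35.

\bibitem{dnt} T.~Drescher, T.~Netzer and A.~Thom, {\it On projections of free semialgebraic sets}, arXiv:1709.08424.

\bibitem{ew} E.~G.~Effros and S.~Winkler, {\it Matrix convexity: operator analogues of the bipolar and Hahn--Banach theorems}, J. Funct. Anal. {\bf 144} (1997), 117--152.

\bibitem{fr} M.~Fortin and C.~Reutenauer, {\it Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. {\bf 52} (2004), B52f.

\bibitem{fnt} T.~Fritz, T.~Netzer and A.~Thom, {\it Spectrahedral containment and operator systems with finite-dimensional realization}, SIAM J. Appl. Algebra Geom. {\bf 1} (2017), 556--574.

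\bibitem{hkv} J.~W.~Helton, I.~Klep and J.~Vol\v ci\v c, {\it Geometry of free loci and factorization of noncommutative polynomials}, Adv. Math. {\bf 331} (2018), 589--626.

\bibitem{hm} J.~W.~Helton and S.~McCullough, {\it Every convex free basic semi-algebraic set has an LMI representation}, Ann. of Math. (2) {\bf 176} (2012), 979--1013.

\bibitem{hil} D.~Hilbert, {\it Mathematical problems}, Bull. Amer. Math. Soc. {\bf 8} (1902), 437--479.

\bibitem{in} M.~Illmer and T.~Netzer, {\it Constructive quantifier elimination with a focus on matrix rings}, arXiv:2503.18618.

\bibitem{kt} I.~Klep and M.~Tressl, {\it A model theoretic perspective on matrix rings}, arXiv:1810.09024.

\bibitem{kri} T.-L.~Kriel, {\it An introduction to matrix convex sets and free spectrahedra}, Complex Anal. Oper. Theory {\bf 13} (2019), 3251--3335.

\bibitem{ost} A.~Ostrowski, {\it \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen}, Math. Z. {\bf 8} (1920), 241--298.

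\bibitem{paw} W.~Paw\l ucki, {\it Le th\'eor\`eme de Puiseux pour une application sous-analytique}, Bull. Polish Acad. Sci. Math. {\bf 32} (1984), 555--560.

\bibitem{pro} C.~Procesi, {\it The invariant theory of $n\times n$ matrices}, Adv. Math. {\bf 19} (1976), 306--381.

\bibitem{put} M.~Putinar, {\it Undecidability in a free $*$-algebra}, IMA Preprint Series 2165, 2007.

\end{thebibliography}
\end{document}
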